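\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PCR}{\mathsf{PCR}}
\newcommand{\Rank}{\mathsf{Rank}}
\newcommand{\BT}{\mathsf{BTRank}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\rank}{rank}

\title{\textbf{The Weak Rank Principle:\\ Optimal Size Bounds and Iteration to Any Depth}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The weak rank principle says that a matrix $A$ of rank greater than $n$ is not the product $XY$ of an $m\times n$ and an $n\times m$ matrix, however large $m$ may be. Garl\'ik, Gryaznov, Ren and Tzameret (STOC 2026) proved that refuting $XY=A$ in Polynomial Calculus Resolution over $\F_2$ takes size $2^{\Omega(n)}$. For iterated variants they proved weaker bounds, which decay with the depth of the iteration. We strengthen both results.
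\begin{description}
\item[The optimal exponent:] For every $m>n$, the shortest refutations of $XY=I_m$ have size $2^{\Theta(n\log n)}$, in both the algebraic and the bamboo-tree CNF encoding. In the algebraic encoding the same holds for every $A$ of rank greater than $n$, as long as $m\le 2^{n^{1/4}}$.
\item[Iteration to any depth:] Every iteration of the bamboo-tree formula requires size $2^{\Omega(n)}$. This holds over every field, for every $m$ and all right-hand sides, and regardless of the number of copies and of how they are connected. It raises the stretch of the resulting function generator from $2^{n^{\Omega(1)}}$ to any $2^{o(n)}$.
\end{description}
\end{abstract}

\section{Introduction}

Facts of linear algebra are among the standard candidates for tautologies that weak proof systems cannot prove efficiently. This paper concerns one of the simplest such facts, and its complexity in Polynomial Calculus Resolution ($\PCR$).

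\smallskip\noindent\textbf{The weak rank principle.}
Let $X$ and $Y$ be matrices of variables over $\F_2$, of dimensions $m\times n$ and $n\times m$. If $\rank A>n$, then $XY=A$ has no solution. The principle is called \emph{weak} because no upper bound is placed on $m$. It can be written as a system $\Rank^m_n(A)$ of quadratic equations. It can also be written as a CNF $\BT^m_n(A)$, the \emph{bamboo-tree encoding}, which has a variable for each product and each partial sum in each entry of $XY$.

\smallskip\noindent\textbf{Generators and iteration.}
A lower bound that holds for every $A$ makes the map $(X,Y)\mapsto XY$ a \emph{proof complexity generator}~\cite{ABRW04,Kra04}: no string has a short proof of lying outside its range. The stretch of this map is at most quadratic. To get more, one feeds outputs of one copy into other copies. A generator that stays hard under all such compositions is called \emph{iterable}~\cite{Kra04,Raz15}. Iteration is the usual route to function generators, whose stretch is exponential.

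\medskip\noindent\textit{What is known.}
The pigeonhole principle reduces to the rank principle~\cite{SU04,GGPS23}, so Razborov's theorem~\cite{Raz98} gives a degree lower bound of $n/2$. Garl\'ik, Gryaznov, Ren and Tzameret~\cite[Theorems 2.1 and 2.4]{GGRT26} proved that both encodings need $\PCR_{\F_2}$ size $2^{\Omega(n)}$, for all $m$ and $A$. They also treated iteration along a tree of depth $\kappa$. There they obtained $2^{\Omega(\sqrt{n/\kappa})}$ for an algebraic variant in which all copies share $Y$, and $2^{\Omega((n^\delta/\kappa)^{1/3})}$, with a small $\delta>0$, for a CNF variant built on expanders~\cite[Section 5.4]{GGRT26}.

Later work applies these bounds to statements of algebraic complexity~\cite{GGLST26} and determines the sum-of-squares degree of the principle over the reals~\cite{KY26}. We know of no improvement to the $\PCR_{\F_2}$ bounds themselves. The principle has refutations of degree $O(n)$, so general degree--size relations~\cite{IPS99,Pan26} cannot give more than $2^{O(n)}$.

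This leaves two questions. The refutation through determinants has size $2^{O(n\log n)}$: is the factor $\log n$ necessary? And must the hardness deteriorate as the iteration gets deeper?

\section{Our Results}

All implicit constants below are absolute. In particular, they do not depend on $m$.

\subsection{Optimal Size Bounds}

Our main result is that the determinant gives the right exponent.

\begin{theorem}[Optimal bound for every $m$]\label{thm:main}
For all $m>n$, the minimum size of a $\PCR_{\F_2}$ refutation of $\BT^m_n(I_m)$ is $2^{\Theta(n\log n)}$. The same holds for $\Rank^m_n(I_m)$. The lower bound for $\BT^m_n(I_m)$ holds over every field.
\end{theorem}

In the algebraic encoding we can handle every right-hand side, for exponentially many rows. This determines the hardness of the generator in that range.

\begin{theorem}[Optimal bound for every $A$]\label{thm:allA}
Let $n<m\le 2^{n^{1/4}}$ and let $A\in\F_2^{m\times m}$ have rank greater than $n$. The minimum size of a $\PCR_{\F_2}$ refutation of $\Rank^m_n(A)$ is $2^{\Theta(n\log n)}$.
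\end{theorem}

\subsection{Iteration to Any Depth}

An \emph{iteration} of $\BT^m_n$ is a conjunction of copies $\BT^m_n(A^1),\dots,\BT^m_n(A^s)$, each with its own input and extension variables. Every entry of $A^\pi$ is a constant or an input variable of a copy $\pi'<\pi$. These are the formulas in Kraj\'i\v{c}ek's definition of iterability~\cite{Kra04}.

\begin{theorem}[Iterability]\label{thm:iter}
For every field $\F$, all $m>n$ and all $s\ge1$, every $\PCR_\F$ refutation of an iteration of $s$ copies of $\BT^m_n$ has size $2^{\Omega(n)}$.
\end{theorem}

The case $s=1$, $\F=\F_2$ is the bamboo-tree bound of~\cite{GGRT26}. For $m=4n$ one output consists of two seeds, so copies can be composed along a binary tree as in~\cite{GGM86}. Numbering the copies from the leaves to the root gives the following.

\begin{corollary}[Function generator]
The tree of depth $\kappa$ maps $8n^2$ bits to $2^\kappa\cdot 8n^2$ bits. For every string, the CNF saying that it lies in the range has size $2^{\kappa}n^{O(1)}$ and has no $\PCR$ refutation of size $2^{o(n)}$, over any field. The lower bound is superpolynomial whenever $\kappa=o(n)$.
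\end{corollary}

\subsection{Lower Bound Techniques}

As in~\cite{GGRT26}, we apply a random substitution to a short refutation and contradict a degree lower bound. Our substitutions map variables to decision trees that query \emph{many independent} hard systems, which we call boxes. Degree is counted in each box separately. For Theorem~\ref{thm:iter}, every copy gets its own boxes. Evaluating a variable may lead through a long chain of copies, but it visits each box only once, so the depth plays no role.

To gain the factor $\log n$, a literal should cause a query to a box of small capacity only with probability $n^{-\Omega(1)}$. Sparse restrictions were used to the same effect, for other formulas, by Atserias, Lauria and Nordstr\"om~\cite{ALN16}. We write the target matrix as a sum of rank-one matrices and route the summands through a chain of expanders, so that each row can reach only $n^{0.9}$ of the $n$ positions. The partial sums need a further idea, since they reveal where a summand went. We first subtract from $I_m$ the equality matrix of a random hash function, after which only rare entries are covered by any summand.

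\section{Conclusions and Open Problems}

The worst-case $\PCR_{\F_2}$ complexity of the weak rank principle is now known, up to a constant in the exponent, for every $m$ and in both encodings. We do not prove the strongest natural statement, that $\BT^m_n(A)$ requires size $2^{\Omega(n\log n)}$ for \emph{every} $A$. Our treatment of partial sums uses the fact that $I_m$ is close to matrices of low rank. For general $A$ the exponent remains between $n$ and $n\log n$. The same gap remains for iterations, and for $\Rank^m_n(A)$ with general $A$ and $m>2^{n^{1/4}}$. We also leave open the question of~\cite{GGRT26} whether the principle is hard for $\mathsf{AC}^0[2]$-Frege.

\section{Preliminaries}

Logarithms are binary and $n$ is sufficiently large.

\subsection{The Proof System and the Formulas}

The lines of a $\PCR_\F$ proof are polynomials over $\F$ in variables $v$ and their twins $\bar v$, together called literals. A \emph{term} is a product of literals. Besides the axioms of the formula, a proof may use $v^2-v$, $\bar v^2-\bar v$ and $1-v-\bar v$. The rules are linear combination and multiplication by a literal, and a refutation derives $1$. A clause is represented by the term that is $1$ exactly when the clause is false. Size is the total number of terms. Our lower bounds hold even for the number of distinct terms.

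The system $\Rank^m_n(A)$ consists of the polynomials $A_{ij}+\sum_k x_{ik}y_{kj}$ over $\F_2$. The CNF $\BT^m_n(A)$ consists of the clauses expressing
\[
z_{ijk}=x_{ik}y_{kj},\qquad u_{ij1}=z_{ij1},\qquad u_{ijk}=u_{i,j,k-1}\oplus z_{ijk}\ \ (k\ge2),\qquad u_{ijn}=A_{ij}.
\]
Its \emph{input variables} are the $x_{ik}$ and $y_{kj}$. We call $i$ a \emph{row}, $j$ a \emph{column}, $(i,j)$ a \emph{pair} and $k\in[n]$ a \emph{position}. Position $k$ holds the \emph{left vector} $(x_{ik})_i$ and the \emph{right vector} $(y_{kj})_j$. Values assigned to variables are computed modulo $2$, and are then read as $0,1\in\F$.

\subsection{Random Products and Expanders}

Let $C\in\F_2^{m\times h}$ and $C'\in\F_2^{h\times m}$ be uniform. Identify a set $Q$ of pairs with its indicator matrix. The $h$ summands of $CC'$ are independent, and averaging over one right vector at a time gives
\begin{equation}\label{eq:bias}
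\E\,(-1)^{\sum_{e\in Q}(CC')_e}=2^{-h\rank Q}.
\end{equation}
By Fourier inversion, a random vector $v\in\F_2^P$ takes any given value with probability at most
\begin{equation}\label{eq:fourier}
2^{-|P|}\sum_{Q\subseteq P}\Bigl|\E\,(-1)^{\sum_{e\in Q}v_e}\Bigr|.
\end{equation}

\begin{lemma}\label{lem:exp}
Let $\Delta\ge10$, $r\le q$ and $(eN/r)\,2^\Delta(r/q)^{\Delta/10}\le 1/3$. There are sets $\Gamma(1),\dots,\Gamma(N)\subseteq[\Delta q]$ of size $\Delta$ such that any $t\le r$ of them cover at least $0.9\Delta t$ points.
\end{lemma}
\begin{proof}
Split $[\Delta q]$ into $\Delta$ equal parts and let each set pick a random point in each part. Among $t$ given sets, a pick repeats an earlier one with conditional probability at most $t/q$. So some $t$ sets fail with probability at most $(eN/t)^t2^{\Delta t}(t/q)^{\Delta t/10}\le3^{-t}$. These bounds sum to less than $1$.
\end{proof}

\subsection{Boxes}

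\begin{definition}
A \emph{box} has a finite set of \emph{states}, a set of \emph{queries} (functions of the state), and a set of \emph{constraints}, each decided by a single query. Let $\cP_d$ be the $\F$-span of the products of at most $d$ indicators of answers to queries. The box has \emph{capacity} $D$ if some subspace $\cI\subseteq\cP_D$ satisfies:
\begin{enumerate}
\item[(I1)] $1\notin\cI$;
\item[(I2)] for each constraint, $\cI$ contains the indicator of its violation;
\item[(I3)] $\cP_1\cdot(\cI\cap\cP_{D-1})\subseteq\cI$.
\end{enumerate}
\end{definition}

Take finitely many boxes, with capacities $D_\iota\ge4$, and consider decision trees that query their joint state. A \emph{substitution} $\rho$ maps each variable to a $0/1$ function of the joint state, and its twin to the complementary function. It is \emph{legal} if:
\begin{itemize}
\item the image of each variable and of each axiom is computed by a tree making at most three queries to each box on every path;
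\item the tree for an axiom outputs $0$ on every path that reveals no violated constraint.
\end{itemize}
A function is \emph{shallow} if it is a linear combination of functions computed by trees making at most $D_\iota-3$ queries to each box $\iota$ on every path.

\begin{lemma}[Independent boxes]\label{lem:product}
If $\rho$ is legal, then every refutation contains a term whose image is not shallow.
\end{lemma}
\begin{proof}
For a vector $\mathbf d=(d_\iota)$ put $\cP_{\mathbf d}=\bigotimes_\iota\cP_{\iota,d_\iota}$. This space contains every function computed with at most $d_\iota$ queries to each box $\iota$. Let $\cI$ be the kernel of $\cP_{\mathbf D}\to\bigotimes_\iota(\cP_{\iota,D_\iota}/\cI_\iota)$. It contains every $\cI_\iota$ and does not contain $1$. The formula for the kernel of a tensor product of linear maps gives
\[
\cI\cap\cP_{\mathbf D-\mathbf 1}=\sum_\iota\,(\cI_\iota\cap\cP_{\iota,D_\iota-1})\otimes\bigotimes_{\iota'\ne\iota}\cP_{\iota',D_{\iota'}-1}.
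\]
Hence $\cP_{\mathbf 1}\cdot(\cI\cap\cP_{\mathbf D-\mathbf 1})\subseteq\cI$. Applying this three times, $\cP_{\mathbf 3}\cdot(\cI\cap\cP_{\mathbf D-\mathbf 3})\subseteq\cI$.

The indicator of a path that reveals a violation equals its own product with the indicator of that violation. So the images of the axioms lie in $\cI$. If all terms were shallow, every line would map into $\cP_{\mathbf D-\mathbf 3}$, and by induction into $\cI$. This is false for the last line.
\end{proof}

We use two kinds of boxes. The states of a \emph{pigeon box} are the partial matchings between a finite set of pigeons and $h\ge8$ holes. A query asks for the hole of a pigeon or the occupant of a hole. The constraints say that each pigeon is matched.

\begin{lemma}\label{lem:pigeon}
A pigeon box with $h$ holes has capacity $\lfloor h/2\rfloor$.
\end{lemma}
\begin{proof}
The functional pigeonhole principle has the axioms $1-\sum_kp_{ek}$, together with $p_{ek}^2-p_{ek}$, $p_{ek}p_{e'k}$ and $p_{ek}p_{ek'}$ for $e\ne e'$, $k\ne k'$. Razborov~\cite{Raz98} proved that it has no polynomial calculus refutation of degree $D=\lfloor h/2\rfloor$, for any field and any number of pigeons.

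Here $\cP_d$ consists of the functions given by polynomials of degree at most $d$. Let $\cI$ consist of those given by polynomials derivable in degree $D$. The monomials of partial matchings are linearly independent on states. So a polynomial of degree at most $D$ that vanishes on all states is derivable in degree $D$. It follows that a polynomial of degree at most $D$ represents a member of $\cI$ exactly when it is derivable, which gives (I1)--(I3).
\end{proof}

A state of a \emph{cell box of arity $\Delta$} gives each of finitely many cells an arbitrary value from a finite alphabet containing $\bot$. A query reads any $\Delta$ or fewer cells. Each constraint depends on a nonempty set of at most $\Delta$ cells, its \emph{scope}. The next lemma is the method of Alekhnovich and Razborov~\cite{AR03} (see also~\cite{MN15}), in the form we need.

\begin{lemma}\label{lem:AR}
Suppose that a cell box of arity $\Delta$ has a family of \emph{closed} sets of cells, containing $\varnothing$ and closed under intersection, such that:
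\begin{enumerate}
\item[(a)] every set of at most $D\Delta$ cells lies in a closed set;
\item[(b)] for closed $K\subseteq K'$, some assignment to the cells outside $K$ satisfies, whatever the values in $K$, all constraints whose scope is contained in $K'$ but not in $K$.
\end{enumerate}
Then the box has capacity $D$.
\end{lemma}
\begin{proof}
A \emph{monomial} is the indicator that certain cells, its support, have prescribed values other than $\bot$. Monomials form a basis of all functions, and those with support of size at most $d\Delta$ span $\cP_d$. Order them linearly, smaller supports first. Modulo a subspace $J$, every function has a unique \emph{remainder}: a combination of monomials that are not leading monomials of elements of $J$. The remainder of a monomial involves no larger monomial.

Let $J_K$ be the ideal of functions that vanish wherever all constraints with scope in $K$ hold. For a monomial $t\in\cP_D$, let $K(t)$ be the least closed set containing its support, and let $R(t)$ be its remainder modulo $J_{K(t)}$. Extend $R$ linearly. Setting the cells outside $K(t)$ to $\bot$ fixes $t$, maps $J_{K(t)}$ into itself, and only deletes monomials. By uniqueness, $R(t)$ is supported in $K(t)$.

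We claim that $R(t)$ is also the remainder of $t$ modulo $J_{K'}$ for every closed $K'\supseteq K(t)$. Otherwise a monomial $t'$ of $R(t)$ is the leading monomial of some $f\in J_{K'}$. Substitute into $f$ the assignment from (b) for $K(t)\subseteq K'$. The result lies in $J_{K(t)}$. The monomial $t'$ is unchanged, and every other monomial is unchanged, vanishes or gets a smaller support. So $t'$ still leads, a contradiction.

Put $\cI=\ker R$. Since $J_\varnothing=0$, we have $R(1)=1$. The claim, applied to a closed set containing the scope of a constraint, gives (I2). For monomials $v\in\cP_1$ and $t\in\cP_{D-1}$, take a closed $K'$ containing both supports. Then $vt-vR(t)$ lies in $\cP_D\cap J_{K'}$ and is supported in $K'$. By the claim $R(vt)=R(vR(t))$, and (I3) follows by linearity.
\end{proof}

The sets of Lemma~\ref{lem:exp} define an \emph{ownership box} of arity $\Delta$. Its cells are the points of $[\Delta q]$, and the value of a cell is its \emph{owner} in $[N]\cup\{\bot\}$. The constraint for $\gamma\in[N]$ says that $\gamma$ owns at least $\Delta/4$ points of $\Gamma(\gamma)$.

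\begin{lemma}\label{lem:own}
If $r=5D$, the ownership box has capacity $D$.
\end{lemma}
\begin{proof}
Call $K$ closed if $|K|\le r\Delta/2$ and $K$ contains every $\Gamma(\gamma)$ that it meets in at least $\Delta/2$ points. Starting from at most $D\Delta$ points, add offending sets one at a time. After $t\le r$ steps we have $0.9\Delta t\le D\Delta+\Delta t/2$, so $t\le2.5D$. The process therefore stops with at most $2.25D\Delta$ points, which proves (a).

A closed $K'$ contains fewer than $r$ sets $\Gamma(\gamma)$. In any nonempty family of at most $r$ sets, some member has $0.8\Delta$ points lying in no other member. If this member is not contained in the closed set $K$, then at least $0.3\Delta$ of these points are outside $K$. Give them to it, remove it from the family and repeat. This proves (b).
\end{proof}

\section{Iterability of the Bamboo-Tree Encoding}

We prove Theorem~\ref{thm:iter}. Let $h=\lfloor n/8\rfloor$ and $d=\lfloor n/40\rfloor$. In this section a pair $e=(\pi,i,j)$ includes the number of its copy, and we write $A_e$, $z_{e,k}$ and $u_{e,k}$.

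\begin{definition}[Substitution $\rho$]
Divide the positions of each copy, in order, into a \emph{frame} of $h$ positions, two \emph{halves} of $h$ consecutive triples each, a repetition of the frame, and positions filled with zeros. All random choices are independent.
\begin{enumerate}
\item The frame holds uniformly random constant matrices $C^\pi$ and $C'^\pi$.
\item In each triple a random position is \emph{live}. One random bit fills all entries of the other two positions.
\item Each half has a pigeon box whose holes are its live positions. Each pair of the copy is a pigeon in one of the two boxes, chosen at random.
\item If the live position $k$ is occupied by $e=(\pi,i,j)$, then $x^\pi_{ik}$ and $y^\pi_{kj}$ take the value $\rho(A_e)$. All other entries of live positions are $0$.
\item Put $\rho(z_{e,k})=\rho(x^\pi_{ik})\rho(y^\pi_{kj})$ and $\rho(u_{e,k})=c_{e,k}+\sigma_{e,k}\,\rho(A_e)$. Here $c_{e,k}$ is the sum of $\rho(z_{e,l})$ over the non-live positions $l\le k$. The bit $\sigma_{e,k}$ is $1$ exactly when $e$ occupies a position $l\le k$, or $k$ lies beyond the half of $e$.
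\end{enumerate}
\end{definition}

The definition proceeds by induction on $\pi$. To learn the whole content of a live position, we query its occupant $e$ and evaluate $A_e$, which is a constant or an entry of a live position in an earlier copy. This takes \emph{at most one query to each box}. The same bound holds for learning all of $u_{e,1},\dots,u_{e,n}$ for one pair $e$.

At a live position, $\rho(z_{e,k})$ equals $\rho(A_e)$ if $e$ is the occupant, and $0$ otherwise. Also $c_{e,n}=0$, since the nonzero constant positions come in identical twos. So all clauses hold identically, except the summation clauses of $e$ at the first position beyond its half. These can fail only if $e$ is unmatched. Thus $\rho$ is legal.

A term \emph{touches} a triple if it contains an $x$-, $y$- or $z$-literal of that triple. It also touches the triple if it contains a literal of some $u_{e,k}$ with $k$ beyond both halves and $A_e$ an input variable in the triple. A term \emph{cuts} a pair $e$ if it contains a literal of some $u_{e,k}$ with $k$ in one of the halves.

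\begin{lemma}\label{lem:kill}
A term that touches at least $d$ triples, or cuts at least $d$ pairs, is mapped to the zero function with probability $1-2^{-\Omega(n)}$.
\end{lemma}
\begin{proof}
For $d$ touched triples choose one witnessing literal each, and fix the frames. With probability at least $1/3$, the position relevant to a literal is not live and the bit of the triple makes the literal zero. These events are independent, so the term survives with probability at most $(2/3)^d$.

For $d$ cut pairs choose one witnessing literal each. Let $P$ be the set of those pairs whose literal is not in their own half. Then $|P|$ is binomial with parameters $d$ and $1/2$. For $e\in P$ the variable of the chosen literal maps to
\[
(C^\pi C'^\pi)_e+\gamma_e+\lambda_e .
\]
Here $\gamma_e$ is a constant that does not depend on the frames of copies $\pi,\pi+1,\dots$, and $\lambda_e$ is either $0$ or the entry $\rho(A_e)$ of a live position.

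Fix all choices except the frames. In a nonempty sum of the constants $(C^\pi C'^\pi)_e+\gamma_e$, condition on all frames but that of the last copy involved. By~\eqref{eq:bias} the sum has bias at most $2^{-h}$. By~\eqref{eq:fourier}, these constants take any given values with probability at most $2^{-|P|}+2^{-h}\le2^{1-|P|}$.

Each vector of a live position has at most one $1$. So $p$ entries of it take at most $\min\{2^p,(p+1)^2\}$ joint values. Let $M$ be the product of these bounds over all live positions, where $p$ counts the $e\in P$ with $A_e$ in that position. The vector $(\lambda_e)_{e\in P}$ stays in a set of size at most $M$ that does not depend on the frames. Hence the term survives with probability at most $2^{1-|P|}M$.

Now average over the choice of live positions. A triple containing $A_e$ for $p\ge1$ pairs $e\in P$ contributes to $M$ a factor of expectation at most $\min\{(2^p+2)/3,\,(p+1)^2\}$. The first bound is less than $2^p$ and the second is polynomial. So the minimum is at most $\theta^p$ for an absolute constant $\theta\in(1,2)$. Triples are independent, so the term survives with probability at most $2\,\E(\theta/2)^{|P|}=2(1/2+\theta/4)^d$.
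\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iter}]
Suppose a refutation has at most $2^{\varepsilon n}$ terms, for a small constant $\varepsilon>0$. By Lemma~\ref{lem:kill} there is a $\rho$ under which every nonzero term touches fewer than $d$ triples and cuts fewer than $d$ pairs. The value of such a term is determined by the contents of these triples and the $u$-variables of these pairs. So it is computed with at most $2d\le\lfloor h/2\rfloor-3$ queries to each box. This contradicts Lemmas~\ref{lem:product} and~\ref{lem:pigeon}.
\end{proof}

\section{Optimal Size Bounds}

\subsection{The Upper Bound}

The refutation is the standard one through determinants; compare~\cite{KY26}.

\begin{proposition}\label{prop:upper}
If $\rank A>n$, then $\Rank^m_n(A)$ and $\BT^m_n(A)$ have $\PCR_{\F_2}$ refutations of size $n^{O(n)}$.
\end{proposition}
\begin{proof}
Pass to a nonsingular submatrix, so that $m=n+1$. Put $U=XY$. The polynomials $U_{ij}+A_{ij}$ are derivable from the bamboo-tree clauses in polynomial size, by induction along the partial sums. Since $\det U$ is the zero polynomial, telescoping gives
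\[
1=\det A+\det U=\sum_{\tau\in S_m}\sum_{t=1}^m\,(U+A)_{t,\tau(t)}\prod_{l<t}A_{l,\tau(l)}\prod_{l>t}U_{l,\tau(l)} .
\]
The right side is a sum of $n^{O(n)}$ products of an axiom with a monomial of degree at most $2n$.
\end{proof}

\subsection{Routing and Masking}\label{sec:route}

Both lower bounds use the following construction. From now on $d=\lfloor2^{-41}n\rfloor$. We write \emph{w.o.p.}\ (with overwhelming probability) for probability $1-n^{-\Omega(n)}$.

\paragraph{The ladder.}
We compose several pigeonhole maps, in the spirit of~\cite{PWW88}. Let $L=\lceil\log\log n\rceil$ and $\lambda_l=2^{25\cdot2^l}$. Level $l\in\{0,\dots,L\}$ has $N_l=2000\lambda_ld$ nodes. Thus $N_0<2^{36}d$ and $N_L\ge n^5$.

For each $l<L$ take an ownership box whose cells are the nodes of level $l$ and whose owners are the nodes of level $l+1$. Its parameters are $\Delta=40$, $r=50d$ and $q=\lambda_lr$. Lemma~\ref{lem:exp} applies because $40e\cdot2^{40}\lambda_l^{-2}\le1/3$. Each of these \emph{ladder boxes} has capacity $10d$.

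A node $\gamma$ \emph{moves} to the first point of $\Gamma(\gamma)$ that it owns, if there is one. We place at most $n^5$ \emph{tokens} on distinct nodes of level $L$ and let them move down. In every state, no two tokens arrive at the same node. We record three further properties.
\begin{itemize}
\item A token can be followed with one query to each ladder box. If it fails to reach level $0$, these queries reveal a violation.
\item The token arriving at a given node of level $0$, if any, is found with two queries to each ladder box: read the owner $\gamma$, then read $\Gamma(\gamma)$, and continue from $\gamma$.
\item Over all states, a token can reach at most $40^L=(\log n)^{O(1)}$ nodes of level $0$.
\end{itemize}

\paragraph{Virtual matrices.}
Each token carries a left and a right vector in $\F_2^m$, which depend on boxes outside the ladder. They are placed in matrices $\hat X,\hat Y$, whose positions we call \emph{virtual}. The virtual positions are grouped into $N_0$ \emph{ports}, of one or two positions each. A uniformly random bijection attaches the ports to the nodes of level $0$. An arriving token writes its vectors into one position of the port of its node. All other entries are $0$.

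A \emph{slot} is an entry $(i,k)$ of $\hat X$ or $(k,j)$ of $\hat Y$. It is \emph{dead} if it is $0$ in every state. Both applications will satisfy the following condition.
\begin{quote}
$(*)$ For each $i$, at most $n^{0.89}$ tokens ever have a $1$ in coordinate $i$ of their left vector. The same holds for right vectors.
\end{quote}

\begin{lemma}\label{lem:ports}
Assume $(*)$ and fix a set $V$ of at most $3n^{1.02}$ slots. W.o.p.\ over the bijection, at most $2d$ ports contain a slot of $V$ that is not dead.
\end{lemma}
\begin{proof}
At most $3n^{0.99}\le d$ ports contain more than $n^{0.03}$ slots of $V$. By $(*)$, a slot is dead unless its port is attached to one of at most $n^{0.9}$ particular nodes. So each remaining port counts only if it is attached to one of at most $n^{0.93}$ nodes. This happens for $d$ of them with probability at most $2^{N_0}\bigl(n^{0.93}/(N_0-d)\bigr)^d=n^{-\Omega(n)}$.
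\end{proof}

\paragraph{Shares.}
Independently for each slot, with entry $v$, choose a random bit $a$ and list the two functions $a$ and $a+v$ in random order. These are the \emph{shares} $\xi^1_{ik},\xi^2_{ik}$ or $\eta^1_{kj},\eta^2_{kj}$ of the slot. For a fixed value of $v$, each share is a uniform bit. Each share is also identically equal to a prescribed constant with probability at least $1/4$.

We describe a position by its (left entry, right entry). The virtual position $k$ is represented in $X,Y$ by the four \emph{core} positions
\[
(\xi^1_{ik},\eta^1_{kj}),\quad(\xi^1_{ik},\eta^2_{kj}),\quad(\xi^2_{ik},\eta^1_{kj}),\quad(\xi^2_{ik},\eta^2_{kj}).
\]
Their products sum to $\hat x_{ik}\hat y_{kj}$.

\subsection{Bamboo-Tree Encoding with Arbitrarily Many Rows}

We prove Theorem~\ref{thm:main}. Put $h=\lfloor n/8\rfloor$, $g=\lceil n^{0.6}\rceil$ and $\ell=\lceil3\log n\rceil$. Give each index $i\in[m]$ a \emph{bucket} $b(i)\in[h]$ and a \emph{class} $\chi(i)\in[2^g]$, uniformly and independently. Call a pair $(i,j)$ \emph{live} if $i\ne j$ and $b(i)=b(j)$.

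\paragraph{Names.}
Each class has a pigeon box with $g$ holes, whose pigeons are the indices of that class. There is also one ownership box, the \emph{name box}, whose owners are the classes. Its parameters are $\Delta=10g$, $r=5n^2$ and $q=2^{20}r$. These satisfy Lemma~\ref{lem:exp}, so it has capacity $n^2$. We identify its $O(n^{2.6})$ cells with distinct strings in $\{0,1\}^\ell$.

If $i$ occupies hole $t$ of its pigeon box, its \emph{name} is the $t$-th point of $\Gamma(\chi(i))$ owned by $\chi(i)$. One query to each of these two boxes finds the name, or reveals a violation if the name is undefined. Distinct indices never have the same name.

\paragraph{Tokens.}
There is a token $(c,v)$ for each bucket $c$ and each binary string $v$ of length between $1$ and $\ell$. Its left vector marks the indices in bucket $c$ whose name begins with $v$. Its right vector marks those whose name begins with $v$ with the last bit flipped. Port $p$ consists of the virtual positions $2p-1$ and $2p$, and the token uses the one with the parity of $c$. An index has $10g$ possible names, each with $\ell$ prefixes, so $(*)$ holds.

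A token \emph{covers} $(i,j)$ if it marks $i$ on the left and $j$ on the right. A live pair with both names defined is covered by exactly one token, given by the first bit where the names differ. No other pair is covered. Write $\hat u_{ijk}=\sum_{k'\le k}\hat x_{ik'}\hat y_{k'j}$. This sum is identically zero unless $(i,j)$ is live. For a live pair, it is determined by following the covering token.

\begin{definition}[Substitution $\rho$]
Choose further independent uniform bits $\alpha_i,\beta_j,\alpha_{ik},\beta_{kj}$ and uniform matrices $C,C'$ with $h$ positions. The positions of $X,Y$ are, in order:
\begin{enumerate}
\item a frame consisting of $(\alpha_i,1)$, $(1,\beta_j)$ and the positions of $C,C'$;
\item for each bucket $c$, the position $([b(i)=c],[b(j)=c])$;
\item for each virtual position $k$, a \emph{gadget} of eight positions: $(\alpha_{ik},1)$, $(1,\beta_{kj})$, the four core positions, and again $(\alpha_{ik},1)$, $(1,\beta_{kj})$;
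\item the frame again, followed by zeros.
\end{enumerate}
Put $\rho(z_{ijl})=\rho(x_{il})\rho(y_{lj})$. In parts 1--3 put $\rho(u_{ijl})=\sum_{l'\le l}\rho(z_{ijl'})$. In part 4 put $\rho(u_{ijl})=\delta_{ij}+\sum_{l'>l}\rho(z_{ijl'})$.
\end{definition}

Masks of the form $(\alpha_i,1),(1,\beta_j)$ come from~\cite{GGRT26}. The layout fits, since $3h+4+16N_0\le n$. All masks cancel in the full product:
\[
(XY)_{ij}=[b(i)=b(j)]+(\hat X\hat Y)_{ij}.
\]
This equals $\delta_{ij}$, unless $(i,j)$ is live and either a name is undefined or the covering token fails to arrive. The only clauses that can fail are the summation clauses at the first position of part~4, and they fail only if $(XY)_{ij}\ne\delta_{ij}$.

The only variables with nonconstant images are the $x$-, $y$- and $z$-variables of core positions and the $u$-variables of gadgets. Call a $u$-variable \emph{inner} if it belongs to one of the first three core positions of a gadget. For the pair $(i,j)$ and gadget $k$, its image is
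\begin{equation}\label{eq:inner}
\alpha_i+\beta_j+(CC')_{ij}+[b(i)=b(j)]+\hat u_{i,j,k-1}+\alpha_{ik}+\beta_{kj}+(\text{a sum of products }\xi_{ik}\eta_{kj}).
\end{equation}
We say that it \emph{involves} the slots $(i,k)$ and $(k,j)$. Every other $u$-variable of the gadget is the sum of the first four summands of~\eqref{eq:inner}, one of $\hat u_{i,j,k-1}$ and $\hat u_{ijk}$, and possibly $\alpha_{ik}$ and $\beta_{kj}$. So any variable is computed by finding two names, following one token and tracing back one port. Hence $\rho$ is legal for $\BT^m_n(I_m)$ over every field, and for $\Rank^m_n(I_m)$ over $\F_2$.

\begin{lemma}\label{lem:forest}
Fix a set $P$ of at most $n^{1.7}$ pairs. W.o.p.\ at most $2d$ indices occur in live pairs of $P$.
\end{lemma}
\begin{proof}
Otherwise the live pairs of $P$, viewed as a graph on $[m]$, contain a forest with $d$ edges. A given forest with $d$ edges is entirely live with probability $h^{-d}$. There are at most $(en^{1.7}/d)^d$ of them.
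\end{proof}

A \emph{piece} is a conjunction of literals of shares and of $u$-variables of gadgets. Pieces are the terms without $z$-variables, once constant factors are dropped.

\begin{lemma}\label{lem:piece}
The image of a fixed piece is shallow w.o.p.
\end{lemma}
\begin{proof}
Put $W=\lceil n^{1.01}\rceil$ and $M=n^{1.02}$. In the first two cases we show that the image is zero w.o.p.

\smallskip\noindent\emph{Case 1: the piece mentions at least $W$ rows or at least $W$ columns.}
We treat rows; the argument for columns is the same. Choose $W$ literals with distinct rows. Call a chosen literal, with row $i$ and gadget $k$, \emph{quiet} if $b(i)$ and $k$ have different parities and, for a $u$-literal, its pair is not live. The parity conditions hold independently, each with probability at least $1/3$. By the Chernoff bound and Lemma~\ref{lem:forest}, at least $W/4$ literals are quiet w.o.p.

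For a quiet literal the slot $(i,k)$ is dead, so both of its shares equal its random bit $a$. Fix all choices except these bits and the $\alpha_i$. A quiet share literal is zero with probability $1/2$. For a quiet $u$-literal, $\hat u$ vanishes, and if $a=0$ so do the core products. The literal is then $\alpha_i$ plus a constant. So the quiet literals are identically zero independently, each with probability at least $1/4$. The piece survives with probability at most $(3/4)^{W/4}$.

\smallskip\noindent\emph{Case 2: Case 1 fails, and one of the following holds.}
\begin{enumerate}
\item[(i)] The share literals belong to at least $M$ slots.
\item[(ii)] The inner literals involve at least $M$ slots of $\hat X$, or at least $M$ slots of $\hat Y$.
\item[(iii)] The $u$-literals belong to more than $n^{1.7}$ pairs.
\end{enumerate}
In every state, each row of $\hat X$ and each column of $\hat Y$ has at most $\ell$ ones. So the mentioned rows and columns range over a fixed family of at most $(n+1)^{2\ell W}=2^{o(M)}$ configurations. It suffices to show that, for fixed buckets and a fixed configuration, the piece is true with probability $2^{-\Omega(M)}$ over the masks.

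Under (i), the piece prescribes at least $M$ independent uniform shares. Under (ii), once all other masks are fixed, it prescribes by~\eqref{eq:inner} at least $M$ of the bits $\alpha_{ik}$, or of the bits $\beta_{kj}$.

Under (iii), view the pairs as a bipartite graph and take a maximal subgraph $P$ with all degrees at most $t=\lfloor n^{0.4}\rfloor$. Every omitted edge meets a vertex of degree $t$ in $P$. So $n^{1.7}<|P|+2|P|W/t$, which gives $|P|\ge M$. For $Q\subseteq P$, the rows in a basis of the row space of $Q$ meet all its nonzero columns. Hence $|Q|\le t^2\rank Q$. By~\eqref{eq:bias}, the sum of $CC'$ over $Q$ has bias at most $2^{-h|Q|/t^2}\le4^{-|Q|}$. Once all other masks are fixed, the piece prescribes $CC'$ on $P$. By~\eqref{eq:fourier} this has probability at most $(5/8)^{|P|}$.

\smallskip\noindent\emph{Case 3: neither case holds.}
Let $V$ be the set of slots of share literals together with the slots involved in inner literals, so $|V|\le3M$. Let $P$ be the set of pairs of the $u$-literals. The piece mentions fewer than $2W$ indices. The probability that $t=\lceil g/4\rceil$ of them share a class is at most $(2W)^t2^{-g(t-1)}=2^{-\Omega(n^{1.2})}$. So w.o.p.\ this does not happen, and the conclusions of Lemmas~\ref{lem:ports} and~\ref{lem:forest} hold for $V$ and $P$. The piece is then evaluated in three steps.
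\begin{enumerate}
\item Find the names of all its indices. This takes at most $g/4$ queries to each pigeon box and at most $2W$ queries to the name box.
\item Follow the tokens that cover live pairs of $P$. A binary trie on $s$ names has $s-1$ branching nodes, and each accounts for two tokens. Summing over buckets, there are at most $4d$ tokens to follow.
\item Trace back the at most $2d$ ports that contain a slot of $V$ that is not dead.
\end{enumerate}
These steps determine all slots of $V$ and all $\hat u_{ijk}$ with $(i,j)\in P$, and hence every literal. Each ladder box receives at most $8d\le10d-3$ queries, so the image is shallow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Proposition~\ref{prop:upper}. Suppose a refutation has at most $n^{\varepsilon n}$ terms, and put $\mu=\lceil22\varepsilon n\log n\rceil$. From each term drop the $x$-, $y$- and $z$-literals outside core positions and the $u$-literals outside gadgets. These contribute only a constant factor. Replace each positive $z$-literal by the product of its two shares. View each negative $z$-literal as an edge between its two slots.

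Suppose this graph has a matching of $\mu$ edges. Each of these literals is identically zero with probability at least $1/16$, independently. So the term survives with probability at most $(15/16)^\mu\le n^{-2\varepsilon n}$.

Otherwise the graph has a vertex cover of at most $2\mu$ slots. Split the term according to the values of their shares. In each case every negative $z$-literal becomes a constant or a share literal. So the term is a sum of at most $2^{4\mu}$ pieces, and these do not depend on the random choices.

There are at most $n^{90\varepsilon n}$ pieces in all. For a small enough constant $\varepsilon$, Lemma~\ref{lem:piece} and the union bound give a $\rho$ under which every term is shallow. This contradicts Lemma~\ref{lem:product}.
\end{proof}

\subsection{Algebraic Encoding with an Arbitrary Matrix}

We prove Theorem~\ref{thm:allA}. The task is to decompose an arbitrary $A$ into tokens satisfying $(*)$. For this we build one more cell box, in which a single token can serve many pairs of one row or of one column.

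Let $\Delta=\lceil n^{0.3}\rceil$, $q=\lceil n^{0.55}\rceil$ and $r=\lfloor2^{-20}q\rfloor$. Since $m\le2^{n^{1/4}}$, Lemma~\ref{lem:exp} gives sets $\Gamma(i)\subseteq[\Delta q]$ for $i\in[m]$. The set of cells is $[\Delta q]\times[q]$, and the \emph{shelf} $w$ is $\{w\}\times[q]$. Each column $j$ gets a function $f_j\colon[\Delta q]\to[q]$, chosen below. The pair $(i,j)$ has the $\Delta$ cells
\[
S(i,j)=\{(w,f_j(w)):w\in\Gamma(i)\}.
\]
A \emph{block} is a single pair, all pairs of a row, or all pairs of a column. For row $i$ put $S(B)=\Gamma(i)\times[q]$, and for column $j$ let $S(B)$ be the graph of $f_j$. Both sets have size $\Delta q$, and $S(e)\subseteq S(B)$ whenever $e\in B$.

\begin{lemma}\label{lem:blocks}
There are functions $f_j$ and an integer $\Lambda=O(\log n)$ with the following property. For every set $K$ of at most $\Delta n^{1.07}$ cells there is a family $\cB(K)$ of blocks such that:
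\begin{itemize}
\item $\sum_{B\in\cB(K)}|S(B)|\le\Lambda|K|$;
\item every pair with at least $\Delta/2$ cells in $K\cup\bigcup_{B\in\cB(K)}S(B)$ belongs to a block of $\cB(K)$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose the $f_j$ uniformly. We may assume $K\ne\varnothing$. Start with $K^*=K$ and $\cB=\varnothing$. Whenever a block joins $\cB$ or a shelf is declared \emph{full}, its cells join $K^*$. Repeatedly apply the first applicable rule, breaking ties in a fixed way.
\begin{enumerate}
\item[(R1)] A shelf that is not full and has at least $2^{-10}q$ cells in $K^*$ is declared full.
\item[(R2)] A row $i$ not in $\cB$ with at least $\Delta/5$ full shelves in $\Gamma(i)$ joins $\cB$, and all its shelves are declared full.
\item[(R3)] A column not in $\cB$ with $r$ single pairs in $\cB$ joins $\cB$.
\item[(R4)] A pair that lies in no block of $\cB$ and has at least $\Delta/2$ cells in $K^*$ joins $\cB$.
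\end{enumerate}
The second property holds on termination. It remains to bound the size.

\smallskip\noindent\emph{Few uses of \textup{(R4)}.}
Fix $K$ and a sequence of $p$ pairs. We bound the probability that they are the first $p$ pairs chosen by (R4). Run the process with these choices, exposing a value $f_j(w)$ only when it is needed to add a pair or a column.

Each chosen pair has fewer than $\Delta/5$ full shelves, since (R2) does not apply. So at least $0.3\Delta$ of its $\Delta$ look-ups \emph{hit}, meaning that they give a cell already in $K^*$ on a shelf that is not full. By (R3), at most $r$ chosen pairs lie in any one column, and all of them precede the addition of that column. By expansion, at most $0.1\Delta p$ look-ups concern values exposed before. Thus at least $0.2\Delta p$ fresh look-ups hit. Each does so with conditional probability at most $2^{-10}$. The total probability is at most $2^{\Delta p}2^{-2\Delta p}=2^{-\Delta p}$.

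There are at most $m^{2p}\le2^{\Delta p/2}$ sequences, and at most $n^{2s}$ sets $K$ of size $s$. Take $p=\lceil6s\log n/\Delta\rceil$. The union bound gives $\sum_{s\ge1}n^{-s}<1$. So we can fix the $f_j$ such that, for every $K$, the number $p$ of uses of (R4) satisfies $\Delta p\le6|K|\log n$.

\smallskip\noindent\emph{The other rules.}
Put $T=|K|+\Delta p$, so $T=O(|K|\log n)$ and $T\le\Delta n^{1.08}$. Rule (R3) adds at most $p/r$ columns, of total size $O(T)$. Cells of $K^*$ on shelves that are not full come only from $K$, (R3) and (R4). So (R1) is used $F=O(T/q)$ times. After $t\le r$ uses of (R2), counting full shelves gives $0.9\Delta t\le F+0.8\Delta t$. Hence $t=O(T/(\Delta q))=O(n^{0.53})$, which is less than $r$. So (R2) never reaches $r$ uses, and its rows have total size $O(T)$.
\end{proof}

The \emph{grid box} is the following cell box of arity $\Delta$. The value of a cell $c$ is a list of at most $2\Lambda$ rows and columns $B$ with $c\in S(B)$, the empty list being $\bot$. The constraint for a pair $e$ says that some cell of $S(e)$ lists the row or the column of $e$.

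\begin{lemma}\label{lem:grid}
The grid box has capacity $\lfloor n^{1.05}\rfloor$.
\end{lemma}
\begin{proof}
Call $K$ closed if $|K|\le\Delta n^{1.07}$ and $K$ contains every $S(e)$ that it meets in at least $\Delta/2$ cells. We check the conditions of Lemma~\ref{lem:AR}. If $|K|\le\Delta n^{1.05}$, then $K\cup\bigcup_{B\in\cB(K)}S(B)$ is closed, which gives (a).

For (b), let $K\subseteq K'$ be closed and put $K_0=K'$. Let $K_{l+1}$ consist of the cells of $K_l$ that lie in $S(B)$ for more than $2\Lambda$ blocks $B\in\cB(K_l)$. Then $|K_{l+1}|\le|K_l|/2$, so the sequence ends in $\varnothing$. Let each cell of $K_l\setminus K_{l+1}$ outside $K$ list the blocks of $\cB(K_l)$ through it, with a single pair replaced by its row. Cells outside $K'$ get $\bot$.

Suppose $S(e)$ is contained in $K'$ but not in $K$. Let $l^*$ be the last index with $|S(e)\cap K_{l^*}|\ge\Delta/2$. Fewer than $\Delta/2$ cells of $S(e)$ lie in $K$, and fewer than $\Delta/2$ lie in $K_{l^*+1}$. So some cell $c\in S(e)$ lies in neither, and $c\in K_l\setminus K_{l+1}$ for some $l\le l^*$. By Lemma~\ref{lem:blocks}, $e$ belongs to a block of $\cB(K_l)$. That block passes through $c$, so the constraint of $e$ holds.
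\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:allA}]
Take a token $(c,t)$ for each cell $c$ and each $t\in[2\Lambda]$. It refers to the $t$-th item in the list of $c$. A pair $e$ is \emph{served} by the first token $(c,t)$ with $c\in S(e)$ whose item is the row or the column of $e$, if there is one.

If the item of a token is row $i$, its left vector is the $i$-th unit vector. Its right vector has $A_{ij}$ in coordinate $j$ if the token serves $(i,j)$, and $0$ otherwise. Columns are treated symmetrically, and a token with no item carries zero vectors. Only the $2\Lambda\Delta q=O(n^{0.85}\log n)$ tokens on the cells of row $i$ can have a $1$ in left coordinate $i$, and likewise for columns. So $(*)$ holds.

Use ports with one virtual position each. Let $\rho$ fill $X,Y$ with the $4N_0$ core positions followed by zeros. Then $(XY)_{ij}=A_{ij}$ whenever $(i,j)$ is served by a token that arrives, and otherwise $(XY)_{ij}=0$. One query to the grid box and one to each ladder box decide this, and they reveal a violation in the second case. A slot is evaluated by tracing back its port, reading the cell of the token, and reading $S(e)$ for at most one pair $e$. So $\rho$ is legal.

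A term with literals in at least $n^{1.02}$ slots survives with probability at most $(3/4)^{n^{1.02}}$. By Lemma~\ref{lem:ports}, any other term is w.o.p.\ computed with at most $4d$ queries to each ladder box and at most $2n^{1.02}$ queries to the grid box. By Lemma~\ref{lem:grid}, every fixed term is therefore shallow w.o.p. Lemma~\ref{lem:product} and the union bound show that a refutation has $n^{\Omega(n)}$ terms. Proposition~\ref{prop:upper} gives the matching upper bound.
\end{proof}

\end{document}
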